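\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\hv}{{\hat{\mathbf v}}}
\newcommand{\mo}{\mathbf p}
\newcommand{\HH}{\mathbf H}
\newcommand{\sn}[2]{\|#1\|_{\HH^{#2}}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\bull}{\hfill$\Box$\medskip}
\title{High-Velocity Estimates for Long-Range Magnetic Potentials in Two
Dimensions: A Short Proof of the Reconstruction Formulae\thanks{AMS
Classification: 81U40, 35P25, 35Q40, 35R30.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

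\begin{abstract}
We give a short, self-contained proof of the second order high-velocity formula
of Ballesteros and Weder for the scattering operator outside a planar obstacle,
with a general long-range magnetic potential. We multiply a free wave packet by
its magnetic phase and by one expanding cutoff. Duhamel's formula then gives an
exact identity for the wave operators. Their existence, the first order formula
and the second order formula all follow from this identity. The proof needs
fewer derivatives of the field, the potential and the states than the original
one, and it removes the additional long-range error term.
\end{abstract}

\section{Introduction}

A charged particle moves in the plane outside a compact obstacle $K$, where it
feels a magnetic field $B$ and a short-range electric potential $V$. Further
magnetic flux may be hidden inside $K$, as in the Aharonov-Bohm effect
\cite{ab}. If the total flux is not zero, Stokes' theorem prevents the magnetic
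potential $A$ from decaying faster than $1/|x|$, and the scattering operator
depends on the gauge. Ballesteros and Weder \cite{bw} computed the first two
terms of this operator in powers of $1/v$, where $v$ is the speed. Their main
theorem, Reconstruction Formula II \cite[Theorem 1.11]{bw}, gives the second
term, with an error bound, in a general long-range gauge. This term contains $V$
and the long-range part of $A$,
\begin{equation}\label{Ainf}
A_\infty(\hv):=\lim_{s\to\infty}sA(s\hv),\qquad \hv\in\mathbb S^1 .
\end{equation}
Their results on the recovery of $V$ and $A_\infty$ are all deduced from it. The
purpose of this paper is to prove that theorem more simply.

The time-dependent method for high-velocity limits is due to Enss and Weder
\cite{ew}. It was applied to magnetic fields by Arians \cite{ar} and Jung
\cite{ju}, and to the Aharonov-Bohm effect in \cite{we,bw09}. Nicoleau \cite{ni}
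obtained the second term with Isozaki-Kitada modifiers, for the Coulomb gauge, a
convex obstacle and a smooth compactly supported field. The proof in \cite{bw},
the only one we know of in full generality, has three stages.
\begin{enumerate}
\item A gauge is constructed whose long-range part lies in a cone that avoids
the direction of motion.
\item In that gauge the long argument of \cite[Theorem 5.9]{bw09} is adapted. It
uses a velocity-dependent momentum cutoff and propagation estimates.
\item The result is carried to other gauges. This needs estimates on derivatives
of the Coulomb potential and an expansion of the gauge function at infinity,
obtained by interpolation.
\end{enumerate}
The existence of the wave operators is proved separately, in yet another gauge,
by the method of Loss and Thaller \cite{lt}.

We use none of these steps. We apply Duhamel's formula, for the given potential,
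to
\[
(\text{magnetic phase})\times(\text{cutoff to a moving, linearly expanding disc})
\times(\text{free wave packet}).
\]
The phase turns the interaction into a short-range one, which contributes
$O(1/v)$. The disc never meets the obstacle, and the cutoff costs only
$O(1/v^2)$. At large times the first two factors become a Fourier multiplier
$G_\pm(\mo/mv)$, and the terms with $A_\infty$ come from the derivative of
$G_\pm$ at zero. The outcome is the exact identity \eqref{key}.

The ingredients are known. The phase is the usual eikonal phase of the papers
just cited. A free solution multiplied by such a phase is the Ansatz of Aharonov
and Bohm, justified in \cite{bw11}. The closest precedent for our use of it is
\cite[Section 5]{ju}, where, without an obstacle, a gauge adapted to the velocity
yields error bounds and the electric potential. Cutoffs in $x/t$, together with
the conservation of $x-t\mo/m$, are standard in scattering theory \cite{dg}. The
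splitting \eqref{split} is taken from \cite{bw09}. Our contribution is the
identity \eqref{key} and the proof built on it.

\subsection{Description of the Model and Main Results}

\paragraph{Description of the Model}\mbox{}

\noindent{\bf The Obstacle:} $K\subset\R^2$ is any compact set, and
$\Lambda:=\R^2\setminus K$.

\noindent{\bf The Magnetic Field and the Classes of Magnetic Potentials:}
The field $B:\Lambda\to\R$ is locally Lipschitz and, for some $\mu>2$,
\begin{equation}\label{B}
|B(x)|+|\nabla B(x)|\le C(1+|x|)^{-\mu}\quad\text{almost everywhere.}
\end{equation}

\begin{definition}[Magnetic Potentials]{\rm
The class $\mathcal A_1(B)$ consists of the continuous maps $A:\Lambda\to\R^2$
such that $\partial_1A_2-\partial_2A_1=B$ as distributions and, for some $r_0$
with $K\subset\{|x|<r_0\}$,
\begin{equation}\label{A1}
|A(x)|\le \frac{C}{|x|}\quad(|x|\ge r_0),\qquad
\zeta(r):=\sup_{|x|\ge r}\frac{|A(x)\cdot x|}{|x|}\in L^1(r_0,\infty).
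\end{equation}
The class $\mathcal A_2(B)$ consists of those $A\in\mathcal A_1(B)$ that, for
large $|x|$, are $C^1$ and satisfy
\begin{equation}\label{A2}
|\partial_1A(x)|+|\partial_2A(x)|\le C|x|^{-2}.
\end{equation}}
\end{definition}

\noindent{\bf The Hamiltonians:} Let $\mo=-i\nabla$ and $H_0=\mo^2/2m$ in
$L^2(\R^2)$, with $m>0$. The electric potential $V\in L^2_{\rm loc}(\Lambda)$ is
real and is extended by zero to $K$. For some $\alpha>1$,
\begin{equation}\label{V}
\|F(|x|\ge r)\,V\,(1-\Delta)^{-1}\|\le C(1+r)^{-\alpha},\qquad r\ge0,
\end{equation}
where $F(\cdot)$ is multiplication by a characteristic function. The operator $H$
in $L^2(\Lambda)$ is the self-adjoint operator of the closure of the form
\[
q(f,h)=\frac1{2m}\big((\mo-A)f,(\mo-A)h\big)+(Vf,h),\qquad f,h\in C_0^\infty(\Lambda).
\]
This form is closable and semibounded for the usual reason. By \eqref{V}, $V$ is
uniformly locally $L^2$. It therefore has form bound zero relative to $-\Delta$
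and, since $|\nabla|f||\le|(\mo-A)f|$, relative to the magnetic term.

\noindent{\bf Wave and Scattering Operators:} With
$\mathcal J:L^2(\R^2)\to L^2(\Lambda)$ the restriction map,
\begin{equation}\label{W}
W_\pm:=\operatorname*{s-lim}_{s\to\pm\infty}e^{isH}\mathcal Je^{-isH_0},
\qquad S:=W_+^*W_- .
\end{equation}
The existence of these limits is part of Proposition \ref{prop}.

\paragraph{Main Results}\mbox{}

\noindent{\bf Reconstruction Formulae:} Fix $\hv\in\mathbb S^1$. For $v>0$ let
$\bv=v\hv$ and $S_\bv:=e^{-im\bv\cdot x}Se^{im\bv\cdot x}$. Put
\[
\Omega_\pm:=\{x:\ x+\tau\hv\in\Lambda\text{ whenever }\pm\tau\ge0\},\qquad
\Lambda_\hv:=\Omega_+\cap\Omega_- .
\]
These sets are open because $K$ is compact. With
$\hv\times B:=(\hv_2B,-\hv_1B)$, define on $\Omega_\pm$
\begin{gather}
\lambda_\pm(x):=\int_0^{\pm\infty}\hv\cdot A(x+\tau\hv)\,d\tau,\qquad
\eta_\pm(x):=\int_0^{\pm\infty}(\hv\times B)(x+\tau\hv)\,d\tau,\label{lam}\\
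\Xi_\pm:=\frac1{2m}\big(-\mo\cdot\eta_\pm-\eta_\pm\cdot\mo+|\eta_\pm|^2\big).\notag
\end{gather}
We write $\Xi_\pm(x+\tau\hv)$ for this operator with $\eta_\pm(x+\tau\hv)$ in
place of $\eta_\pm(x)$. On $\Lambda_\hv$ let
\[
a(x):=\lambda_+(x)-\lambda_-(x)=\int_{-\infty}^\infty\hv\cdot A(x+\tau\hv)\,d\tau .
\]
Finally, fix a compact set $\Lambda_0\subset\Lambda_\hv$, and let $\HH^n$ be the
Sobolev space of order $n$ on $\R^2$.

\begin{theorem}[Reconstruction Formula I]\label{thI}
Let $A\in\mathcal A_1(B)$. For $v>0$ and $\phi\in\HH^2$ supported in $\Lambda_0$,
\[
\|(S_\bv-e^{ia})\phi\|+\|(S_\bv^*-e^{-ia})\phi\|\le \frac Cv\,\sn{\phi}{2}.
\]
\end{theorem}

\begin{theorem}[Reconstruction Formula II]\label{thII}
Let $A\in\mathcal A_2(B)$. Then the limits $A_\infty(\pm\hv)$ exist. For $v\ge2$
and $\phi,\psi\in\HH^4$ supported in $\Lambda_0$,
\begin{align}
v\big((S_\bv-e^{ia})\phi,\psi\big)={}&
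\Big(ie^{ia}A_\infty(-\hv)\cdot\frac{\mo}{m}\,\phi,\psi\Big)
+\Big(ie^{ia}\phi,A_\infty(\hv)\cdot\frac{\mo}{m}\,\psi\Big)\notag\\
&+\Big(-ie^{ia}\int_{-\infty}^\infty V(x+\tau\hv)\,d\tau\,\phi,\psi\Big)\notag\\
&+\Big(-ie^{ia}\int_{-\infty}^0\Xi_-(x+\tau\hv)\,d\tau\,\phi,\psi\Big)\notag\\
&+\Big(-i\int_0^\infty\Xi_+(x+\tau\hv)\,d\tau\,e^{ia}\phi,\psi\Big)+R,\label{main}
\end{align}
where $|R|\le C\,\varepsilon(v)\sn{\phi}{4}\sn{\psi}{4}$ and, with
$\beta:=\min(\mu-1,\alpha)>1$,
\[
\varepsilon(v):=\begin{cases}
v^{1-\beta},&\beta<2,\\ v^{-1}\ln v,&\beta=2,\\ v^{-1},&\beta>2.
\end{cases}
\]
\end{theorem}

\begin{remark}{\rm
These theorems contain Theorems 1.10 and 1.11 of \cite{bw}. The classes used
there satisfy $\mathcal A_\Phi(B)\subset\mathcal A_1(B)$ and
$\mathcal A_{\Phi,\delta}(B)\subset\mathcal A_2(B)$, for all fluxes $\Phi$ and
all $\delta>1$. The operators $\Xi_\eta(\cdot,\pm\infty)$ of \cite{bw} agree with
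$\Xi_\pm$ along the lines in \eqref{main}.

Theorem \ref{thII} is stronger in three respects. The states lie in $\HH^4$
instead of $\HH^6$. The $C^2$ hypotheses on $A$ and $B$, the extra decay of the
derivatives of $B$, and the bounds on $A(x)\cdot x$ beyond \eqref{A1} are
dropped. Lastly, the remainder in \cite{bw} is $R+R_L$, where $R$ has the rate
$\varepsilon(v)$ and $R_L$ is in general only $O(v^{-q})$ for each $q<1$; here
$R_L=0$ for $v\ge2$. For $v<2$ there is nothing to prove: by \eqref{ea} and
\eqref{Q}, the left side and the explicit terms of \eqref{main} are at most
$C\sn{\phi}{2}\sn{\psi}{2}$, which the bounds on $R_L$ allow.}
\end{remark}

\noindent{\bf Unique Reconstruction:} The inverse problems of \cite{bw} are
applications of the two formulae. We treat only one of them,
\cite[Theorem 1.13]{bw}, which now holds for the larger class.

\begin{corollary}\label{cor}
Let $A\in\mathcal A_2(B)$. The limits as $v\to\infty$ of $S_\bv\phi$ and of the
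left side of \eqref{main}, for $\phi,\psi\in C_0^\infty(\Lambda_\hv)$, determine
$A_\infty(\hv)+A_\infty(-\hv)$ constructively.
\end{corollary}

\subsection{Notation}

The $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$. Constants
$C,c>0$ may depend on $m$, $K$, the potentials, $\hv$ and $\Lambda_0$, but not on
the speed, the time or the states. Compactly supported functions are extended by
zero. In a statement with the sign $\pm$, the time $t$ satisfies $\pm t\ge0$.

We work in the boosted frame and measure time by the distance $t=vs$. Thus we set
\[
H_\bv:=\frac1v\,e^{-im\bv\cdot x}\Big(H-\frac{mv^2}2\Big)e^{im\bv\cdot x},\qquad
H_{0,\bv}:=\hv\cdot\mo+\frac1vH_0,\qquad T_t:=e^{-it\hv\cdot\mo}.
\]
Then $(T_tf)(x)=f(x-t\hv)$, $e^{-itH_{0,\bv}}=T_te^{-itH_0/v}$, and \eqref{W} is
equivalent to
\begin{equation}\label{Wv}
W_{\pm,\bv}:=e^{-im\bv\cdot x}W_\pm e^{im\bv\cdot x}
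=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_\bv}\mathcal Je^{-itH_{0,\bv}} .
\end{equation}
We abbreviate $Q_\pm:=\Xi_\pm+V$.

\section{The Obstacle}\label{obst}

Let $x_0\in\Lambda_\hv$. The function
$\operatorname{dist}(x_0+t\hv,K)/(1+|t|)$ is positive, continuous, and tends to
$1$ as $|t|\to\infty$. Hence there is $\rho\in(0,1/4]$ such that none of the discs
\[
D_t:=\{x:\ |x-x_0-t\hv|\le2\rho(1+|t|)\},\qquad t\in\R,
\]
meets $K$. (If $K=\emptyset$, take $\rho=1/4$.) For $\pm t\ge0$ and $\pm\tau\ge0$
we have
\begin{equation}\label{geo}
D_t+\tau\hv\subset D_{t+\tau},\qquad D_t\subset\Omega_\pm,\qquad
1+|x|\ge c(1+|t|)\quad\text{on }D_t .
\end{equation}

We call $\{|x-x_0|\le\rho\}$ a {\it small disc}. The interiors of finitely many
small discs cover $\Lambda_0$, and multiplication by a smooth partition of unity
is bounded in each $\HH^n$. By linearity, in any estimate below for functions
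supported in $\Lambda_0$, we may assume that each function is supported in a
small disc. Different functions may lie in different discs.

\section{The Magnetic Field and the Magnetic Potentials}

From now on $A\in\mathcal A_1(B)$.

\begin{lemma}\label{gauge}
In $\Omega_\pm$ the function $\lambda_\pm$ is $C^1$, $\eta_\pm$ is locally
Lipschitz, and
\begin{equation}\label{grad}
A+\nabla\lambda_\pm=\eta_\pm,\qquad \hv\cdot\eta_\pm=0 .
\end{equation}
For $h,w\in\HH^2$, supported in $\Lambda_0$ and in $D_t$ respectively,
\begin{align}
\sn{e^{\pm ia}h}{2}&\le C\sn{h}{2},\label{ea}\\
\|Q_\pm w\|&\le\|\Xi_\pm w\|+\|Vw\|\le C(1+|t|)^{-\beta}\sn{w}{2}.\label{Q}
\end{align}
\end{lemma}

\pf With $z=x+\tau\hv$ we have $\tau\,\hv\cdot A(z)=z\cdot A(z)-x\cdot A(z)$. So
$|\hv\cdot A(z)|\le C(\zeta(|\tau|/2)+\tau^{-2})$ for $x$ in a bounded set and
large $|\tau|$. By this and \eqref{B}, the integrals \eqref{lam} converge locally
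uniformly, and $\eta_\pm$ is locally Lipschitz. Integrating the distributional
identity $\nabla(\hv\cdot A)=(\hv\cdot\nabla)A+\hv\times B$ along $\hv$ gives, in
$\Omega_\pm$,
\[
\nabla\int_0^t\hv\cdot A(x+\tau\hv)\,d\tau
=A(x+t\hv)-A(x)+\int_0^t(\hv\times B)(x+\tau\hv)\,d\tau .
\]
Letting $t\to\pm\infty$ we get $\nabla\lambda_\pm=\eta_\pm-A$, which is
continuous. Clearly $\hv\cdot\eta_\pm=0$. In particular
$\nabla a=\eta_+-\eta_-$ is locally Lipschitz, and \eqref{ea} follows.

By \eqref{B} and \eqref{geo}, on $D_t$,
\[
|\eta_\pm|+|\nabla\eta_\pm|\le C\int_0^\infty(1+|t|+\tau)^{-\mu}d\tau
\le C(1+|t|)^{1-\mu}.
\]
By \eqref{V} and \eqref{geo}, $\|Vw\|\le C(1+|t|)^{-\alpha}\|(1-\Delta)w\|$.
These two bounds give \eqref{Q}.\bull

The next lemma is all that we need about the long-range part.

\begin{lemma}\label{infinity}
For $|\xi|\le1/2$ the limit
$\ell_\pm(\xi):=\lim_{t\to\pm\infty}\lambda_\pm(t(\hv+\xi))$ exists, and
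$|\ell_\pm(\xi)|\le C|\xi|$. If $A\in\mathcal A_2(B)$, then
$b_\pm:=\lim_{t\to\pm\infty}tA(t\hv)=\pm A_\infty(\pm\hv)$ exists, and
\begin{equation}\label{ell}
|\ell_\pm(\xi)+b_\pm\cdot\xi|\le C|\xi|^2 .
\end{equation}
\end{lemma}

\pf Let $|t|>2r_0$. For $\pm\tau\ge0$ we have
$|t(\hv+\xi)+\tau\hv|\ge|t|/2+|\tau|$. Hence $t(\hv+\xi)\in\Omega_\pm$ and
$|\eta_\pm(t(\hv+\xi))|\le C|t|^{1-\mu}$. By \eqref{grad},
\[
\Big|\frac d{dt}\lambda_\pm(t(\hv+\xi))\Big|\le C\big(|t|^{1-\mu}+\zeta(|t|/2)\big).
\]
This is integrable, so $\ell_\pm(\xi)$ exists. Also $\ell_\pm(0)=0$, because
$\lambda_\pm(t\hv)$ is the tail of a convergent integral. Now integrate
\eqref{grad} over the segment from $t\hv$ to $t(\hv+\xi)$. The contribution of
$\eta_\pm$ is $O(|t|^{2-\mu})$, so
\[
\ell_\pm(\xi)=-\lim_{t\to\pm\infty}\int_0^1 tA(t\hv+\theta t\xi)\cdot\xi\,d\theta .
\]
By \eqref{A1}, $|\ell_\pm(\xi)|\le C|\xi|$. Under \eqref{A2} we have
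$|tA(t\hv+\theta t\xi)-tA(t\hv)|\le C|\xi|$ for large $|t|$. Therefore
\eqref{ell} holds with $b_\pm$ replaced by any limit point of the bounded function
$tA(t\hv)$ as $t\to\pm\infty$. At most one vector can satisfy \eqref{ell} for all
small $\xi$, so the limit exists.\bull

\section{The Hamiltonian}

\begin{lemma}\label{duhamel}
Let $w(t)$, $\pm t\ge0$, be continuous in $\HH^2$, continuously differentiable in
$L^2$, and supported in $D_t$. Then
\begin{equation}\label{duh}
\frac d{dt}\,e^{itH_\bv}e^{-i\lambda_\pm}w(t)
=i\,e^{itH_\bv}e^{-i\lambda_\pm}\Big(H_{0,\bv}-i\partial_t+\frac1vQ_\pm\Big)w(t).
\end{equation}
Moreover, for $h\in\HH^2$ supported in $\Lambda_0$,
\begin{equation}\label{rigid}
\|e^{itH_\bv}e^{-i\lambda_\pm}T_th-e^{-i\lambda_\pm}h\|\le C\min(1,|t|/v)\,\sn{h}{2}.
\end{equation}
\end{lemma}

\pf Let $u\in\HH^2$ have compact support in $\Omega_\pm$, and let
$f=e^{-i\lambda_\pm}u$. Then $f\in\HH^1$ has compact support in $\Lambda$, so
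mollification shows that it lies in the form domain. By \eqref{grad},
$(\mo-A)f=e^{-i\lambda_\pm}(\mo-\eta_\pm)u$, which is again in $\HH^1$.
Integrating by parts against functions in the form core $C_0^\infty(\Lambda)$, we
find that $f\in\operatorname{Dom}(H)$ and
\[
Hf=e^{-i\lambda_\pm}\Big(\frac1{2m}(\mo-\eta_\pm)^2+V\Big)u .
\]
Take $u=e^{im\bv\cdot x}w(t)$. Since $\hv\cdot\eta_\pm=0$, we obtain
$H_\bv e^{-i\lambda_\pm}w=e^{-i\lambda_\pm}(H_{0,\bv}+v^{-1}Q_\pm)w$. The product
rule gives \eqref{duh}.

For $w(t)=T_th$ the right side of \eqref{duh} has norm
$v^{-1}\|(H_0+Q_\pm)T_th\|\le Cv^{-1}\sn{h}{2}$, by \eqref{Q}. This and the
trivial bound $2\|h\|$ give \eqref{rigid}.\bull

\section{Wave and Scattering Operators}

Fix a small disc, with center $x_0$ and radius $\rho$, and write $y=x-x_0$. We use
the identity
\begin{equation}\label{gal}
y\,e^{-isH_0}=e^{-isH_0}(y+s\mo/m)
\end{equation}
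and two elementary facts about the free evolution.

\begin{lemma}\label{free}
{\rm(i)} If $n\in\{0,1,2\}$ and $f\in\HH^{2n}$ is supported in $\{|y|\le\rho\}$,
then
\[
\big\|F\big(|y|\ge\rho(1+|t|)\big)\,e^{-itH_0/v}f\big\|\le Cv^{-n}\sn{f}{2n}.
\]
{\rm(ii)} Let $\Gamma_t$ be uniformly bounded measurable functions such that
$\Gamma_t(t(\hv+\xi))\to G(\xi)$ for almost every $\xi$, as $t\to\pm\infty$. Then,
for fixed $v$ and every $f\in L^2(\R^2)$,
\[
\lim_{t\to\pm\infty}\big\|\Gamma_t\,e^{-itH_{0,\bv}}f-e^{-itH_{0,\bv}}G(\mo/mv)f\big\|=0 .
\]
\end{lemma}

\pf (i) Let $u\in\HH^{2k}$ be supported in $\{|y|\le\rho\}$. The Taylor
polynomial $\sum_{j<k}(-isH_0)^ju/j!$ is supported there too. Hence
\begin{equation}\label{taylor}
\|F(|y|\ge\rho)e^{-isH_0}u\|\le|s|^k\|H_0^ku\|,\qquad k\ge0 .
\end{equation}
By \eqref{gal}, for each coordinate $y_l$ we have
$y_l^ne^{-isH_0}f=\sum_{j=0}^ns^je^{-isH_0}f_j$, where $f_j$ is supported in
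$\{|y|\le\rho\}$ and $\sn{f_j}{2n-j}\le C\sn{f}{2n}$. Applying \eqref{taylor} to
$f_j$ with $k=n-j$ gives
\[
\big\||y|^nF(|y|\ge\rho)e^{-isH_0}f\big\|\le C|s|^n\sn{f}{2n}.
\]
Put $s=t/v$ and restrict to $|y|\ge\rho(1+|t|)$.

(ii) The standard asymptotic formula \cite[Theorem IX.31]{rs} says that, for
$f\in L^2(\R^2)$,
\[
e^{-isH_0}f-\frac m{is}\,e^{im|x|^2/2s}\hat f(mx/s)\to0
\quad\text{in }L^2(\R^2)\text{ as }|s|\to\infty ,
\]
where $\hat f$ is the unitary Fourier transform. Apply it to $f$ and to
$G(\mo/mv)f$, with $s=t/v$, and change variables to $x=t(\hv+\xi)$. The square of
the norm in (ii) becomes
\[
(mv)^2\int|\Gamma_t(t(\hv+\xi))-G(\xi)|^2\,|\hat f(mv\xi)|^2\,d\xi+o(1),
\]
which tends to zero by dominated convergence.\bull

Choose an even function $g\in C_0^\infty(\{|\xi|<2\rho\})$ with $0\le g\le1$ and
$g(\xi)=1$ for $|\xi|\le\rho$. Let $G_\pm:=g\,e^{-i\ell_\pm}$, extended by zero.
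By Lemma \ref{infinity}, for all $\xi\in\R^2$,
\begin{align}
|G_\pm(\xi)-1|&\le C|\xi|,\label{G1}\\
|G_\pm(\xi)-1-ib_\pm\cdot\xi|&\le C|\xi|^2\qquad\text{if }A\in\mathcal A_2(B).\label{G2}
\end{align}
For $\phi\in\HH^2$ supported in the small disc, define the truncated free packet
and its defect,
\begin{equation}\label{w}
w(t):=T_t\,g\Big(\frac y{1+|t|}\Big)e^{-itH_0/v}\phi,\qquad
E(t):=(H_{0,\bv}-i\partial_t)w(t).
\end{equation}
Then $w$ satisfies the hypotheses of Lemma \ref{duhamel}, $w(0)=\phi$, and
$\sn{w(t)}{2}\le C\sn{\phi}{2}$.

\begin{prop}\label{prop}
The wave operators exist and are isometric, and
\begin{equation}\label{key}
W_{\pm,\bv}\,G_\pm\Big(\frac{\mo}{mv}\Big)\phi=e^{-i\lambda_\pm}\phi
+i\int_0^{\pm\infty}e^{itH_\bv}e^{-i\lambda_\pm}\Big(\frac1vQ_\pm w(t)+E(t)\Big)dt .
\end{equation}
Moreover, for $n=1,2$ and $\phi\in\HH^{2n}$,
\begin{equation}\label{E}
\|E(t)\|\le Cv^{-n}(1+|t|)^{-2}\sn{\phi}{2n}.
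\end{equation}
\end{prop}

\pf Only the derivatives of the cutoff contribute to $E(t)$. With $\nabla g$ and
$\Delta g$ evaluated at $y/(1+|t|)$, differentiation and then \eqref{gal} give
\begin{align*}
(1+|t|)^2\,T_{-t}E(t)
&=\Big[i\nabla g\cdot\Big(\pm y-\frac{(1+|t|)\mo}{mv}\Big)
-\frac{\Delta g}{2mv}\Big]e^{-itH_0/v}\phi\\
&=\pm i\nabla g\cdot e^{-itH_0/v}y\phi
-\frac1{mv}\Big[i\nabla g\cdot e^{-itH_0/v}\mo\phi
+\frac{\Delta g}2\,e^{-itH_0/v}\phi\Big].
\end{align*}
The derivatives of $g$ vanish unless $|y|\ge\rho(1+|t|)$. Apply Lemma
\ref{free}(i) with exponent $n$ to $y\phi$, and with exponent $n-1$ to $\mo\phi$
and $\phi$. This proves \eqref{E}.

By \eqref{Q} and \eqref{E} the integral in \eqref{key} converges absolutely. So,
by \eqref{duh}, the vector $e^{itH_\bv}e^{-i\lambda_\pm}w(t)$ tends to the right
side of \eqref{key} as $t\to\pm\infty$. On the other hand,
\[
e^{-i\lambda_\pm}w(t)=\Gamma_t\,e^{-itH_{0,\bv}}\phi,\qquad
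\Gamma_t(x):=e^{-i\lambda_\pm(x)}g\Big(\frac{x-x_0-t\hv}{1+|t|}\Big),
\]
and $\Gamma_t(t(\hv+\xi))\to G_\pm(\xi)$ by Lemma \ref{infinity}. By Lemma
\ref{free}(ii), the limit \eqref{Wv} exists on the vector $G_\pm(\mo/mv)\phi$, and
\eqref{key} holds.

The vectors on which the limit \eqref{W} exists form a closed subspace. Let $f$ be
orthogonal to it. Since $\phi$ is arbitrary, the function
$\overline{G_\pm}(\mo/mv)e^{-im\bv\cdot x}f$ vanishes in the small disc. Its
Fourier transform has compact support, so it is real analytic and vanishes
everywhere. As $|G_\pm|=1$ near zero, $\hat f=0$ almost everywhere near $m\bv$.
This applies to every $\bv\ne0$, because $\Lambda_\hv$ is never empty. Hence
$f=0$, and $W_\pm$ exists. Finally, Lemma \ref{free}(ii), with $\Gamma_t$ the
characteristic function of $K$ and $G=0$, shows that
$\|\mathcal Je^{-itH_{0,\bv}}f\|\to\|f\|$ for all $f$. Thus $W_\pm$ is
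isometric.\bull

\section{High-Velocity Limits for the Wave and Scattering Operators}

For $\phi$ supported in $\Lambda_0$ let
$\mathcal R_\pm\phi:=W_{\pm,\bv}\phi-e^{-i\lambda_\pm}\phi$. We use the reduction
to small discs of Section \ref{obst} without further comment.

\subsection{High-Velocity Estimates I}

\begin{lemma}\label{first}
For $\phi\in\HH^2$ supported in $\Lambda_0$,
$\|\mathcal R_\pm\phi\|\le Cv^{-1}\sn{\phi}{2}$.
\end{lemma}

\pf In \eqref{key} use \eqref{G1} on the left side. On the right side use
\eqref{Q}, and \eqref{E} with $n=1$.\bull

\noindent{\bf Proof of Theorem \ref{thI}:} The wave operators are isometric and
$e^{-i\lambda_-}=e^{-i\lambda_+}e^{ia}$. Therefore
\[
(S_\bv-e^{ia})\phi=W_{+,\bv}^*(\mathcal R_-\phi-\mathcal R_+e^{ia}\phi),\qquad
(S_\bv^*-e^{-ia})\phi=W_{-,\bv}^*(\mathcal R_+\phi-\mathcal R_-e^{-ia}\phi).
\]
Apply Lemma \ref{first} and \eqref{ea}.\bull

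\subsection{High-Velocity Estimates II}

Now let $A\in\mathcal A_2(B)$ and $v\ge2$. On the functions $h\in\HH^2$ supported
in $\Lambda_0$ define
\begin{equation}\label{M}
M_\pm h:=\int_0^{\pm\infty}T_{-t}Q_\pm T_th\,dt-b_\pm\cdot\frac{\mo}{m}\,h .
\end{equation}
The integral converges in $L^2$ by \eqref{Q}, and $M_\pm$ is symmetric.

\begin{lemma}\label{second}
For $\phi\in\HH^4$ and $h\in\HH^2$ supported in $\Lambda_0$,
\[
\big|v(\mathcal R_\pm\phi,e^{-i\lambda_\pm}h)-(iM_\pm\phi,h)\big|
\le C\varepsilon(v)\sn{\phi}{4}\sn{h}{2}.
\]
\end{lemma}

\pf Splitting the integral at $t=v$, we see that
\begin{equation}\label{rate}
\frac1v+\int_0^\infty(1+t)^{-\beta}\min(1,t/v)\,dt\le C\varepsilon(v).
\end{equation}
Multiply \eqref{key} by $v$. By \eqref{G2}, and by Lemma \ref{first} applied to
$b_\pm\cdot\mo\,\phi$, the left side is
\[
vW_{\pm,\bv}\phi+ie^{-i\lambda_\pm}\,b_\pm\cdot\frac{\mo}{m}\,\phi
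+O\big(v^{-1}\sn{\phi}{3}\big)
\]
in $L^2$. On the right side, $E$ contributes $O(v^{-1}\sn{\phi}{4})$, by \eqref{E}
with $n=2$. The cutoff in \eqref{w} equals $1$ on the support of $\phi$, so
\[
\sn{w(t)-T_t\phi}{2}\le C\sn{(e^{-itH_0/v}-1)\phi}{2}\le C\min(1,|t|/v)\sn{\phi}{4}.
\]
This difference is supported in $D_t$. By \eqref{Q} and \eqref{rate} we may thus
replace $w(t)$ by $T_t\phi$, and we obtain, in $L^2$,
\[
v\mathcal R_\pm\phi=-ie^{-i\lambda_\pm}\,b_\pm\cdot\frac{\mo}{m}\,\phi
+i\int_0^{\pm\infty}e^{itH_\bv}e^{-i\lambda_\pm}Q_\pm T_t\phi\,dt
+O\big(\varepsilon(v)\sn{\phi}{4}\big).
\]
Take the inner product with $e^{-i\lambda_\pm}h$. Under the integral, replace
$e^{-i\lambda_\pm}h$ by $e^{itH_\bv}e^{-i\lambda_\pm}T_th$. By \eqref{rigid},
\eqref{Q} and \eqref{rate}, the error is at most
$C\varepsilon(v)\sn{\phi}{2}\sn{h}{2}$. The factors $e^{itH_\bv}e^{-i\lambda_\pm}$
now cancel, and what remains is $(iM_\pm\phi,h)$.\bull

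\noindent{\bf Proof of Theorem \ref{thII}:} The limits $A_\infty(\pm\hv)$ exist by
Lemma \ref{infinity}. Expanding $(S_\bv\phi,\psi)=(W_{-,\bv}\phi,W_{+,\bv}\psi)$
gives
\begin{equation}\label{split}
\big((S_\bv-e^{ia})\phi,\psi\big)
=(\mathcal R_-\phi,e^{-i\lambda_-}e^{-ia}\psi)
+(e^{-i\lambda_+}e^{ia}\phi,\mathcal R_+\psi)
+(\mathcal R_-\phi,\mathcal R_+\psi).
\end{equation}
The last term is $O(v^{-2}\sn{\phi}{2}\sn{\psi}{2})$ by Lemma \ref{first}. To the
other two apply Lemma \ref{second}, with $h=e^{-ia}\psi$ and $h=e^{ia}\phi$, and
use \eqref{ea}. Since $M_+$ is symmetric,
\begin{equation}\label{short}
v\big((S_\bv-e^{ia})\phi,\psi\big)
=\big(i(e^{ia}M_--M_+e^{ia})\phi,\psi\big)
+O\big(\varepsilon(v)\sn{\phi}{4}\sn{\psi}{4}\big).
\end{equation}
In \eqref{M} we have $T_{-t}Q_\pm T_t=\Xi_\pm(x+t\hv)+V(x+t\hv)$ and
$b_\pm=\pm A_\infty(\pm\hv)$. With these substitutions \eqref{short} is
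\eqref{main}.\bull

\section{Unique Reconstruction of the Long-Range Part}

\noindent{\bf Proof of Corollary \ref{cor}:} By Theorem \ref{thI} and
\eqref{short}, the two limits determine $e^{ia}$ and the operator
$N:=M_--e^{-ia}M_+e^{ia}$ on $C_0^\infty(\Lambda_\hv)$. Since
$im[Q_\pm,x]=-\eta_\pm$, Fubini's theorem shows that $im[N,x]$ is multiplication by
\[
A_\infty(\hv)+A_\infty(-\hv)+\int_{-\infty}^\infty\tau\,(\hv\times B)(x+\tau\hv)\,d\tau .
\]
By \eqref{B}, the integral tends to zero as $x\to\infty$ orthogonally to
$\hv$.\bull

\end{document}
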